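\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ed}{e_{\mathfrak{d}}}
\newcommand{\bH}{\bar H}
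\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}[1]{\mathrm{var}\left[#1\right]}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Approximation of homogenized coefficients to arbitrary order]{Expansion of the spectral measure and approximation of homogenized coefficients to arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent{\bf Abstract.}
We study the systematic error caused by a zero-order term $\mu$ in the corrector equation, for independent and identically distributed uniformly elliptic conductances on $\Z^d$, $d\ge2$. The known bounds on this error saturate at $\mu^{d/2}$. We prove, at any ellipticity contrast, that it has a complete asymptotic expansion in powers of $\mu$, $\mu^{d/2}$ and $\ln\mu$. For every $N$, an explicit linear combination of finitely many modified corrector energies therefore approximates the homogenized coefficients up to $O(\mu^N)$, as in the periodic case. We also obtain the exact asymptotics at the edge of the spectrum of the environment viewed by the particle, projected on the local drift. This gives the exact size of the systematic error of the approximations of Gloria and Mourrat, and the long-time tail predicted by mode-coupling theory.

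\vspace{8pt}
\noindent{\bf Keywords:} stochastic homogenization, spectral measure, asymptotic expansion, extrapolation, long-time tail.

\vspace{6pt}
\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 60K37, 41A60, 65B05.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\noindent Attach to the edges of $\Z^d$ independent and identically distributed conductances with values in $[\alpha,\beta]\subset(0,\infty)$, and let $-\nabla^*\cdot A\nabla$ be the corresponding elliptic operator. On large scales it acts like an operator with constant coefficients $\Ah$, see \cite{Ku}. For a unit vector $\xi$,
\[
\xi\cdot\Ah\xi=\expec{(\xi+\nabla\phi)\cdot A(\xi+\nabla\phi)},\qquad -\nabla^*\cdot A(\xi+\nabla\phi)=0\quad\text{in }\Z^d .
\]
In computations the corrector $\phi$ is often replaced by the stationary solution $\phi_\mu$ of
\[
\mu\phi_\mu-\nabla^*\cdot A(\xi+\nabla\phi_\mu)=0\quad\text{in }\Z^d,
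\]
which depends on $A$ essentially up to distance $\mu^{-1/2}$ only. The price is a deterministic bias, called the systematic error.

\medskip\noindent
Gloria and Mourrat \cite{GM} built from $\phi_\mu,\dots,\phi_{2^{k-1}\mu}$ approximations $A_{\mu,k}$ that satisfy
\begin{equation}\label{eq:Amuk}
\xi\cdot(A_{\mu,k}-\Ah)\xi=\int_{\R^+}\Theta_k\Big(\frac\lambda\mu\Big)\frac{\dd\ed(\lambda)}{\lambda},\qquad \Theta_k(y):=\prod_{j=0}^{k-1}(1+2^{-j}y)^{-2}.
\end{equation}
Here $\ed$ is the spectral measure of the environment viewed by the particle, projected on the local drift $\fd=\nabla^*\cdot A\xi$. Building on \cite{GO11,GO12,M11}, they bounded \eqref{eq:Amuk}, up to logarithms, by $\mu^{\min\{2k,d/2\}}$ for $d\le6$ and by $\mu^{\min\{2k,\max(3,d/2-3)\}}$ for $d>6$ (\cite[Theorem~3]{GM}). They also conjectured that $\ed([0,\mu])\lesssim\mu^{d/2+1}$. Gloria, Neukamm and Otto \cite{GNO} proved this for all $d\ge2$, whence
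\begin{equation}\label{eq:GNO}
|A_{\mu,k}-\Ah|\lesssim\left|\begin{array}{ll}\mu^{2k}&\text{if }k<d/4,\\ \mu^{d/2}\ln\mu^{-1}&\text{if }k=d/4,\\ \mu^{d/2}&\text{if }k>d/4.\end{array}\right.
\end{equation}
Counterparts for Richardson extrapolations in the continuum are given in \cite{GO15,Cl}. None of these estimates goes beyond $\mu^{d/2}$. For periodic coefficients, in contrast, the error is $O(\mu^{2k})$ for every $k$ (\cite[Theorem~1]{GM}).

\medskip\noindent
The purpose of this article is to remove the saturation at $\mu^{d/2}$. Define $\tilde A_\mu$ by
\begin{equation}\label{eq:tildeA}
\xi\cdot\tilde A_\mu\xi:=\expec{\mu\phi_\mu^2+(\xi+\nabla\phi_\mu)\cdot A(\xi+\nabla\phi_\mu)}.
\end{equation}
Our main result, Theorem~\ref{th:main}, is an expansion to all orders,
\[
\xi\cdot(\tilde A_\mu-\Ah)\xi\ \simeq\ \sum_{\gamma\in\frac d2\N+\N,\ \gamma>0}\mu^\gamma P_\gamma(\ln\mu)\qquad(\mu\to0),
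\]
where the degree of the polynomial $P_\gamma$ is less than the number of ways of writing $\gamma=id/2+j$ with $i,j\in\N$. It has three consequences.
\begin{itemize}
\item For every $N$ there are explicit weights $w_{N,j}$, depending only on $d$ and $N$, such that $|\sum_jw_{N,j}\tilde A_{2^j\mu}-\Ah|\lesssim\mu^N$ (Theorem~\ref{th:extra}).
\item We have $\ed([0,\mu])=\frac{c_*}{d/2+1}\mu^{d/2+1}+O(\mu^{d/2+1+\delta})$ for some $\delta>0$ (Theorem~\ref{th:edge}). We give a formula for $c_*$ and show that it is comparable to the variance of one conductance.
\item Each line of \eqref{eq:GNO} becomes an asymptotic equality with an explicit constant (Theorem~\ref{th:Amuk}). In particular, unless the conductances are deterministic, no choice of $k$ makes the error of $A_{\mu,k}$ smaller than a multiple of $\mu^{d/2}$.
\end{itemize}

\medskip\noindent
The leading singular term was predicted by Ernst, Machta, Dorfman and van Beijeren \cite{EMDB} in the form of a tail $t^{-d/2-1}$ of the velocity autocorrelation function. For $d=1$, Denteneer and Ernst \cite{DE} derived an expansion in powers of $\sqrt\mu$ by diagrammatic methods. We are not aware of an earlier proof of these asymptotics for $d\ge2$. The closest rigorous results concern other averaged quantities. Clozeau, Josien, Otto and Xu \cite{CJOX} identified the leading bias of periodization for Gaussian ensembles. The annealed Green's function at $\mu=0$ is understood up to order $2d$ at small contrast \cite{Bo,KL,BhL}, and to a lower finite order at arbitrary contrast \cite{Du}.

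\medskip\noindent
The proof is a perturbation argument, although the contrast is not small. We write $\tilde A_\mu-\Ah$ as the average of a $T$-matrix, a standard object in the theory of composites \cite{ZD}. We then expand the $T$-matrix at mass $\mu$ around the $T$-matrix at the larger mass $m=\mu^{1/8}$. This is one step of renormalization in the sense of Wilson and Polchinski \cite{Po}; a related use of the resolvent identity appears in \cite{M19}. By homogenization, every two further terms gain a fixed power of $\mu$. Each term is a combination of polynomially many lattice Feynman amplitudes, which we expand using the sectors of Hepp and Speer \cite{He,Sp} and a Mellin transform, as in \cite{BL}. The only quantitative homogenization result needed for the expansion is the moment bound of \cite{GNO}.

\medskip\noindent
Section~\ref{sec:main} contains the setting, the expansion and the new approximation formulas. The expansion is proved in Section~\ref{sec:proof}, except for a deterministic lemma that is postponed to Appendix~\ref{app}. Section~\ref{sec:edge} deals with the edge of the spectrum.

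\medskip\noindent
Our conventions are as follows:
\begin{itemize}
\item $d\ge2$, $\N=\{0,1,\dots\}$, $\T^d=(\R/2\pi\Z)^d$, and $(\ee_j)$ is the canonical basis of $\R^d$;
\item $\expec{\cdot}$ is the expectation and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$;
\item the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,\alpha,\beta$ and on fixed indices (orders of expansion, numbers of factors, Lebesgue exponents);
\item exponents denoted by $C$ or $K$ depend only on $d$ and on these indices, and may change from line to line;
\item for $z\in\C\setminus(-\infty,0]$ we set $\psi=\frac12\arg z$ and $\vt=\cos\psi\in(0,1]$, so that
\begin{equation}\label{eq:sector}
|z+\lambda|\ge\vt(|z|+\lambda)\qquad\text{for all }\lambda\ge0 .
\end{equation}
\end{itemize}

\section{Approximations of arbitrary order}\label{sec:main}

\subsection{Notation and preliminaries}

Let $\mathbb B$ be the set of edges of $\Z^d$. We equip $\Omega=[\alpha,\beta]^{\mathbb B}$ with a product of identical probability measures, and denote the shifts by $\theta_x$. We set $A(x)=\mathrm{diag}[\omega_{x,x+\ee_1},\dots,\omega_{x,x+\ee_d}]$. By symmetry, $\Ah=\bar a\,\mathrm{Id}$ with $\bar a\in[\alpha,\beta]$. If $F$ is a vector field and $b=(x,x+\ee_j)$, then $F(b):=F_j(x)$. A superscript $b$ means that $\omega_b$ has been replaced by an independent copy $\omega_b'$.

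Let $\nabla$ be the forward gradient and $\nabla^t:=-\nabla^*\cdot$ its adjoint. We identify a function on $\Omega$ with its stationary extension, and set
\[
\cL=\nabla^tA\nabla,\qquad S_t=e^{-t\cL},\qquad \fd=-\nabla^tA\xi,\qquad \phi_\mu=(\mu+\cL)^{-1}\fd .
\]
The measure $\ed$ is defined by $\expec{\fd\,\Psi(\cL)\fd}=\int\Psi\,\dd\ed$. By \cite[Lemma~3]{GM},
\begin{equation}\label{eq:abar}
\bar a=\expec{\xi\cdot A\xi}-\int_{\R^+}\lambda^{-1}\dd\ed(\lambda).
\end{equation}

We rely on two published estimates. The first is \cite[Theorem~1]{GNO}, applied to the local drift: for all $r<\infty$ and $t\ge0$,
\begin{equation}\label{eq:decay}
\|S_t\fd\|_r\lesssim(1+t)^{-\frac d4-\frac12}.
\end{equation}
The second is the moment form of the Efron--Stein inequality \cite[Theorem~2]{BBLM}: for $2\le r<\infty$ and bounded $Y$,
\begin{equation}\label{eq:ES}
\|Y-\expec Y\|_r\lesssim\Big\|\sum_{b}(Y-Y^b)^2\Big\|_{r/2}^{1/2}.
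\end{equation}
(It extends to countably many variables by conditioning on finite sets of edges.)

Taking $r=2$ and $t=\mu^{-1}$ in \eqref{eq:decay} gives
\begin{equation}\label{eq:upper}
\ed([0,\mu])\lesssim\mu^{d/2+1}.
\end{equation}
Moreover $\|\nabla S_t\fd\|_2\lesssim t^{-1/2}\|S_{t/2}\fd\|_2$. Interpolating with \eqref{eq:decay} shows that $\|\nabla S_t\fd\|_r$ is integrable in $t$ for every $r<\infty$. Since $\phi_\mu=\int_0^\infty e^{-\mu t}S_t\fd\,\dd t$, we get
\begin{equation}\label{eq:moments}
\sup_{\mu>0}\|\nabla\phi_\mu\|_r\lesssim1,\qquad \lim_{\mu\to0}\|\nabla\phi_\mu-\nabla\phi\|_r=0\qquad(r<\infty).
\end{equation}

\subsection{Spectral representation and expansion of the systematic error}

For $z\in\C\setminus(-\infty,0]$, let
\[
\Phi(z):=\int_{\R^+}\Big(\frac1\lambda-\frac1{z+\lambda}\Big)\dd\ed(\lambda).
\]
Testing the equation for $\phi_\mu$ with $\phi_\mu$ shows that \eqref{eq:tildeA} equals $\expec{\xi\cdot A\xi}-\expec{\fd\,\phi_\mu}$. By \eqref{eq:abar},
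\[
\xi\cdot(\tilde A_\mu-\Ah)\xi=\Phi(\mu).
\]
From \eqref{eq:sector}, \eqref{eq:upper} and the inequality $\mu/(\mu+\lambda)\le(\mu/\lambda)^{1/2}$, we obtain the rough bounds
\begin{equation}\label{eq:rough}
|\Phi(z)|\lesssim\vt^{-1},\qquad 0\le\Phi(\mu)\lesssim\mu^{1/2}.
\end{equation}

\begin{defi}
Let $\cI=\{id/2+j\,:\,i,j\in\N\}$. For $\gamma\in\cI$, let $n_\gamma$ be the number of pairs $(i,j)\in\N^2$ with $\gamma=id/2+j$, and let $n_\gamma^+$ be the number of those with $i\ge1$. For $N>0$, let $\cV_N$ be the complex span of the functions $t\mapsto t^\gamma\ln^jt$ with $\gamma\in\cI$, $\gamma<N$ and $0\le j<n_\gamma$.
\end{defi}

\noindent The space $\cV_N$ is finite-dimensional and invariant under dilations of $t$.

\begin{theo}\label{th:main}
Let $d\ge2$ and $|\xi|=1$. There exist real polynomials $P_\gamma$, $\gamma\in\cI\setminus\{0\}$, with $\deg P_\gamma<n_\gamma$, such that the following holds. For every $N\in(0,\infty)\setminus\cI$ there is $K=K(d,N)$ such that, for all $z\in\C\setminus(-\infty,0]$ with $|z|\le1$,
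\begin{equation}\label{eq:main}
\Big|\Phi(z)-\sum_{0<\gamma<N}z^\gamma P_\gamma(\ln z)\Big|\lesssim\vt^{-K}|z|^N .
\end{equation}
The coefficients of $P_\gamma$ are bounded in terms of $d,\alpha,\beta,\gamma$.
\end{theo}

\subsection{New formulas for the homogenized coefficients}

\begin{theo}\label{th:extra}
Let $N\in(0,\infty)\setminus\cI$, and define weights $w_{N,j}$ by the polynomial identity
\[
\sum_jw_{N,j}X^j=\prod_{\gamma\in\cI,\ 0<\gamma<N}\Big(\frac{2^\gamma-X}{2^\gamma-1}\Big)^{n_\gamma}.
\]
Then, for all $\mu\in(0,1]$,
\[
\Big|\sum_jw_{N,j}\tilde A_{2^j\mu}-\Ah\Big|\lesssim\mu^N .
\]
\end{theo}

\begin{proof}
Let $X$ act on functions by $(Xf)(\mu)=f(2\mu)$. Applied to $\mu^\gamma P(\ln\mu)$, the operator $2^\gamma-X$ lowers the degree of $P$. The product above therefore annihilates the sum in \eqref{eq:main}. Since the weights add up to $1$, the claim follows from Theorem~\ref{th:main} for small $\mu$, and from \eqref{eq:rough} otherwise.
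\end{proof}

\noindent For instance, if $d=2$ then $n_1=2$ and $n_2=3$, and Theorem~\ref{th:main} gives
\[
4\tilde A_\mu-4\tilde A_{2\mu}+\tilde A_{4\mu}=\Ah+O(\mu^2\ln^2\mu)\qquad(\mu\to0),
\]
whereas \eqref{eq:GNO} gives $O(\mu)$. The weights are stable: $\sum_j|w_{N,j}|$ is bounded uniformly in $N$ by the convergent product $\prod_{\gamma>0}\big(\frac{2^\gamma+1}{2^\gamma-1}\big)^{n_\gamma}$.

\subsection{Complete error analysis}

Let $\chi_L$ be an averaging function on $(-L,L)^d$ with $\sum_x\chi_L(x)=1$ and $\|\nabla\chi_L\|_\infty\lesssim L^{-d-1}$. Define $\tilde A_{\mu,L}$ by \eqref{eq:tildeA}, with the expectation replaced by the spatial average against $\chi_L$. Then $\langle\tilde A_{\mu,L}\rangle=\tilde A_\mu$. By \cite[Theorem~2.1]{GO11}, for small $\mu$ the variance of $\xi\cdot\tilde A_{\mu,L}\xi$ is $O(L^{-d})$ if $d>2$, and $O(L^{-2}\ln^q\mu^{-1})$ if $d=2$, where $q=q(\alpha,\beta)$. Together with Theorem~\ref{th:extra}, this yields the following.

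\begin{corollary}
Let $\eps>0$, $\mu=L^{-\eps}$, and $N\ge d/(2\eps)$ with $N\notin\cI$. For $L$ large,
\[
\Big\|\sum_jw_{N,j}\,\xi\cdot\tilde A_{2^j\mu,L}\xi-\xi\cdot\Ah\xi\Big\|_2\lesssim\left|\begin{array}{ll}L^{-1}\ln^{q/2}L&\text{if }d=2,\\ L^{-d/2}&\text{if }d>2,\end{array}\right.
\]
with a constant that also depends on $\eps$.
\end{corollary}

\noindent The central limit rate is thus reached with linear systems of condition number $O(L^\eps)$, for any $\eps>0$. With \eqref{eq:GNO} one needs $\mu\lesssim L^{-1}$. We have not tracked the growth of the constants in $N$, and we claim no gain in complexity over the multiscale method of \cite{M19}.

\section{Proof of the expansion}\label{sec:proof}

\subsection{The $T$-matrix}

For $\kappa\in\R^d$, a complex field $F$ is called $\kappa$-\emph{stationary} if $F(x,\omega)=e^{\ii\kappa\cdot x}F(0,\theta_x\omega)$. We then write $\|F\|_p:=\|F(0)\|_p$. The operators $\nabla$, $\nabla^t$ and $A$ preserve this class, and $\nabla^t$ is the adjoint of $\nabla$ for $p=2$. The operator norms $\|\cdot\|_{p\to q}$ below refer to these spaces, and all bounds are uniform in $\kappa$. The case $\kappa\ne0$ is needed only in Section~\ref{sec:edge}.

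Let $B=A-\bar a$ and $\bar\cL=\bar a\nabla^t\nabla$. The symbols of $\nabla$ and $\bar\cL$ are
\[
\zeta(\kappa)=(e^{\ii\kappa\cdot\ee_j}-1)_{j},\qquad\sigma(\kappa)=\bar a|\zeta(\kappa)|^2 .
\]
For $z\in\C\setminus(-\infty,0]$ and $m>0$, we define
\begin{gather*}
H_z=\nabla(z+\cL)^{-1}\nabla^t,\qquad \bH_z=\nabla(z+\bar\cL)^{-1}\nabla^t,\qquad R_m=m(m+\bar\cL)^{-1},\\
M_z=1-H_zB,\qquad T_z=BM_z .
\end{gather*}
The resolvent identity reads $\bH_z-H_z=\bH_zBH_z=H_zB\bH_z$. Hence $M_z=(1+\bH_zB)^{-1}$ and $M_z\bH_z=H_z$. Consequently,
\begin{equation}\label{eq:flow}
T_z=T_m-T_z\cK T_m,\qquad \cK:=\bH_z-\bH_m=\Big(1-\frac zm\Big)\bH_zR_m=\Big(1-\frac zm\Big)R_m\bH_z .
\end{equation}
Since $\fd=-\nabla^tB\xi$, we also have, using \eqref{eq:abar} for the last identity,
\begin{equation}\label{eq:PhiT}
M_m\xi=\xi+\nabla\phi_m,\qquad \phi_m=-(m+\bar\cL)^{-1}\nabla^tT_m\xi,\qquad \Phi(z)=\expec{\xi\cdot T_z\xi}.
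\end{equation}

For real $m$, these operators also act on bounded fields for each fixed $\omega$. Indeed, with $\Lambda=2d\beta$,
\begin{equation}\label{eq:series}
(m+\cL)^{-1}=\sum_{n\ge0}\frac{\Lambda^n}{(m+\Lambda)^{n+1}}\Big(1-\frac{\cL}{\Lambda}\Big)^n,
\end{equation}
where $1-\cL/\Lambda$ is a symmetric nearest-neighbor Markov matrix. The same holds for $\bar\cL$. In particular, the kernel of $(m+\cL)^{-1}$ is nonnegative, has row sums $m^{-1}$, and is at most $m^{-1}(1+m/\Lambda)^{-|x-y|_1}$.

\begin{lemma}\label{lem:bounds}
Let $0<|z|\le1$, $0<m\le1$, $p\in[2,\infty]$ and $\epsilon_p=1-2/p$. Then
\begin{gather*}
\|T_z\|_{2\to2}\lesssim\vt^{-1},\qquad \|\bH_z\|_{p\to p}\lesssim\vt^{-d-2}|z|^{-(d+2)\epsilon_p},\\
\|\bH_m\|_{p\to p}+\|M_m\|_{p\to p}+\|T_m\|_{p\to p}\lesssim m^{-\epsilon_p},\qquad \|R_m\|_{p\to p}\le1,\qquad\|\nabla R_m\|_{p\to p}\lesssim m^{1/2}.
\end{gather*}
\end{lemma}

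\begin{proof}
By the polar decomposition of $A^{1/2}\nabla$ and \eqref{eq:sector},
\[
\|A^{1/2}H_zA^{1/2}\|_{2\to2}\le\sup_{\lambda\ge0}\frac\lambda{|z+\lambda|}\le\vt^{-1},
\]
and likewise for $\bH_z$. The derivatives of order at most $d+1$ of the symbol of $\bH_z$ are $O((\vt|z|)^{-d-2})$. The $\ell^1$ norm of its kernel therefore obeys the same bound. By \eqref{eq:series}, the operators $\bH_m$, $M_m$, $T_m$ have norm $O(m^{-1})$ on $L^\infty$. The Riesz--Thorin theorem gives the bounds for intermediate $p$. Finally, $R_m=m\int_0^\infty e^{-mt}e^{-t\bar\cL}\dd t$, and the heat kernel of the simple random walk is a probability whose gradient has $\ell^1$ norm $O(t^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:resample}
Let $m>0$, $\eta\in\R^d$, $b\in\mathbb B$, and let $g$ be a bounded vector field. Then
\begin{gather}
\sum_xg(x)\cdot(T_m\eta-T_m^b\eta)(x)=(\omega_b-\omega_b')\,(M_mg)(b)\,(M_m^b\eta)(b),\label{eq:res1}\\
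(M_m\eta)(b)=\varrho\,(M_m^b\eta)(b)\quad\text{for some $\varrho$ between $1$ and $\omega_b'/\omega_b$}.\label{eq:res2}
\end{gather}
\end{lemma}

\begin{proof}
We have $M_m-M_m^b=-H_m(B-B^b)M_m^b$, and thus $T_m-T_m^b=(1-BH_m)(B-B^b)M_m^b$. As $1-BH_m$ is the transpose of $M_m$, this gives \eqref{eq:res1}. The first identity also gives \eqref{eq:res2} with $\varrho=1+(\omega_b'-\omega_b)H_m(b,b)$. Here $0\le H_m(b,b)\le1/\omega_b$, because $0\le A^{1/2}H_mA^{1/2}\le1$ on $\ell^2$.
\end{proof}

\subsection{The $T$-matrix is small at low frequencies}

The exponents in this subsection are far from optimal. What matters is that the gain does not deteriorate as $p-q\to0$.

\begin{lemma}\label{lem:flux}
For $0<m\le1$, $|\eta|=1$ and $2\le r<\infty$, we have $\|R_mT_m\eta\|_r\lesssim m^{1/4}$.
\end{lemma}

\begin{proof}
The matrix $(\expec{\ee_i\cdot T_m\ee_j})_{i,j}$ is symmetric. By \eqref{eq:PhiT} and \eqref{eq:rough}, its quadratic form is $O(m^{1/2})$. It remains to bound the fluctuations of $Y=\ee_j\cdot(R_mT_m\eta)(0)$.

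Write $Y=\sum_xg(x)\cdot T_m\eta(x)$, where $g$ is $\ee_j$ times the kernel of $R_m$. Lemma~\ref{lem:resample} gives
\[
(Y-Y^b)^2\lesssim|M_mg(b)|^2X_b,\qquad X_b:=|M_m\eta(b)|^2 .
\]
Since $M_m$ is bounded on $\ell^2$ and $d\ge2$, we have for every $\omega$
\[
\sum_b|M_mg(b)|^2\lesssim\sum_x|g(x)|^2\lesssim\int_{\T^d}\frac{m^2\,\dd\kappa}{(m+\sigma(\kappa))^2}\lesssim m .
\]
The kernel bound following \eqref{eq:series} gives $\sum_b\sup_\omega|M_mg(b)|\lesssim m^{-d-1}$. We now use $X_b\le m^{-1/2}+m^{n/2}X_b^{n+1}$ with $n=4d+5$. By \eqref{eq:moments},
\[
\Big\|\sum_b(Y-Y^b)^2\Big\|_{r/2}\lesssim m^{1/2}+m^{n/2}m^{-2d-2}\lesssim m^{1/2},
\]
and \eqref{eq:ES} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
Let $2\le q<p\le\infty$, $0<m\le1$ and $m'=m^{1/4}$. Let $F$ be a $\kappa$-stationary vector field with $\|F\|_p+m^{-1/2}\|\nabla F\|_p\le1$. Then
\[
\Big\|M_mF-\sum_{j=1}^dF_j\,M_{m'}\ee_j\Big\|_q+\|R_mT_mF\|_q\lesssim m^{\frac1{16}-2\epsilon_q}.
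\]
\end{lemma}

\begin{proof}
Set $\Xi_j=T_{m'}\ee_j$, $U=\sum_jF_jM_{m'}\ee_j$ and $W=BU=\sum_jF_j\Xi_j$. We proceed in two steps.

\step1 Proof of
\begin{equation}\label{eq:comm}
\|R_{m'}W\|_q+\Big\|\bH_{m'}W-\sum_jF_j\bH_{m'}\Xi_j\Big\|_q\lesssim m^{1/16}.
\end{equation}
Let $1/r=1/q-1/p$. By \eqref{eq:moments}, $\|\Xi_j\|_r\lesssim1$, while $\|F(x)-F(0)\|_p\lesssim m^{1/2}|x|$. For any deterministic kernel $g$, H\"older's inequality thus gives
\[
\|g*(F_j\Xi_j)-F_j\,g*\Xi_j\|_q\lesssim m^{1/2}\sum_x|x||g(x)| .
\]
The kernel of $R_{m'}$ is a probability with second moment $2d\bar a/m'$. The last sum is therefore $O((m')^{-1/2})$ for $R_{m'}$, and $O((m')^{-3/2})$ for $\bH_{m'}=(m')^{-1}\nabla R_{m'}\nabla^t$. Both commutators are then $O(m^{1/8})$. By Lemma~\ref{lem:flux}, $\|F_jR_{m'}\Xi_j\|_q\lesssim(m')^{1/4}=m^{1/16}$, and \eqref{eq:comm} follows.

\step2 Conclusion.

\noindent Using $M_{m'}\ee_j+\bH_{m'}\Xi_j=\ee_j$ and the formula for $\cK$ in \eqref{eq:flow}, we find
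\[
(1+\bH_mB)U-F=\Big(1-\frac m{m'}\Big)\bH_mR_{m'}W+\Big(\bH_{m'}W-\sum_jF_j\bH_{m'}\Xi_j\Big).
\]
Applying $M_m$, we get $\|U-M_mF\|_q\lesssim m^{1/16-2\epsilon_q}$ from \eqref{eq:comm} and Lemma~\ref{lem:bounds}. Next, $R_mT_mF=R_mB(M_mF-U)+R_mW$. Since
\[
R_m=\frac m{m'}R_{m'}+\Big(1-\frac m{m'}\Big)R_mR_{m'},
\]
we have $\|R_mW\|_q\le\|R_{m'}W\|_q\lesssim m^{1/16}$.
\end{proof}

\subsection{Expansion on a dyadic interval}

\begin{defi}\label{def:graph}
Consider a connected oriented multigraph, with loops allowed, which has a root vertex and edges $j=1,\dots,l$. Edge $j$ goes from the vertex $j^-$ to the vertex $j^+$. It carries indices $a_j,a_j'\in\{1,\dots,d\}$ and a shift $h_j\in\Z^d$. The associated \emph{graph sum} is
\[
I(z)=\sum_{(x_v)}\ \prod_{j=1}^l\bH_z^{a_ja_j'}(x_{j^-}-x_{j^+}+h_j).
\]
Here $\bH_z^{aa'}(\cdot)$ is an entry of the convolution kernel of $\bH_z$, the root is placed at $0$, and each other vertex $v$ is placed at an arbitrary $x_v\in\Z^d$.
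\end{defi}

\noindent The sum converges absolutely, because the kernel is summable and the graph is connected.

\begin{lemma}\label{lem:graph}
Let $N\in(0,\infty)\setminus\cI$ and $\ell\ge1$. Let $I$ be a graph sum with $l\ge1$ edges and $\max_j|h_j|\le\ell$. For every $|\psi|<\pi/2$ there is $f\in\cV_N$ such that, for all $t>0$,
\[
|I(te^{2\ii\psi})-f(t)|\lesssim\vt^{-K}\,\ell^{2l}\,(\ell^2t)^N .
\]
The exponent $K$ and the implicit constant depend on $l$ and $N$, but not on $\ell$ or $\psi$.
\end{lemma}

\noindent The proof is given in Appendix~\ref{app}. The important feature is that the exponent in the prefactor $\ell^{2l}$ does not depend on $N$.

\begin{prop}\label{prop:dyadic}
For every $N>0$ there are $N'>N$ and $K$, depending only on $d$ and $N$, with the following property. For all $\mu\in(0,1]$ and $|\psi|<\pi/2$, there is $f\in\cV_{N'}$ such that
\[
|\Phi(te^{2\ii\psi})-f(t)|\lesssim\vt^{-K}\mu^N\qquad\text{for all }t\in[\mu/4,\mu].
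\]
\end{prop}

\begin{proof}
Let $m=\mu^{1/8}$ and $z=te^{2\ii\psi}$, and fix an integer $n\ge256N$. We proceed in three steps.

\step1 Proof of
\begin{equation}\label{eq:Born}
\Phi(z)=\sum_{l=0}^{2n-1}(-1)^l\expec{\xi\cdot T_m(\cK T_m)^l\xi}+O(\vt^{-K}\mu^N).
\end{equation}
By \eqref{eq:PhiT} and iteration of \eqref{eq:flow}, the remainder equals $\expec{\xi\cdot T_z(\cK T_m)^{2n}\xi}$. By \eqref{eq:flow} again,
\[
(\cK T_m)^2=\Big(1-\frac zm\Big)^2\,\bH_z\,(R_mT_mR_m)\,\bH_zT_m .
\]
Define $p_0>2$ by $(16d+35)\epsilon_{p_0}=1/32$. For $2\le q<p\le p_0$, we apply Lemma~\ref{lem:small} to the middle factor, from $L^p$ to $L^q$, and Lemma~\ref{lem:bounds} to the others. Since $|z|\ge m^8/4$, this gives
\[
\|(\cK T_m)^2\|_{p\to q}\lesssim\vt^{-2d-4}\,m^{\frac1{16}-3\epsilon_{p_0}-16(d+2)\epsilon_{p_0}}=\vt^{-2d-4}\mu^{1/256}.
\]
Using this along exponents $p_0>p_1>\dots>p_n=2$, we get $\|(\cK T_m)^{2n}\xi\|_2\lesssim\vt^{-K}\mu^{n/256}$. As $\|T_z\|_{2\to2}\lesssim\vt^{-1}$, \eqref{eq:Born} follows.

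\step2 Localization.

\noindent Insert $\cK=\bH_z-\bH_m$ in \eqref{eq:Born}. The sum becomes a signed sum of a bounded number of terms
\begin{equation}\label{eq:words}
\expec{\xi\cdot V_0\bH_zV_1\cdots\bH_zV_l\xi},\qquad 0\le l<2n .
\end{equation}
Each $V_j$ is a product of at most $4n$ factors $T_m$ or $\bH_m$, and does not depend on $z$. In each such factor we truncate the series \eqref{eq:series} after $\lceil m^{-2}\rceil$ terms. This changes the factor by $O(m^{-1}e^{-c/m})$ in the norm $\|\cdot\|_{\infty\to\infty}$, for some $c=c(d,\beta)>0$. All factors have norm $O(\vt^{-C}\mu^{-C})$ on $L^\infty$, so \eqref{eq:words} changes by $O(\vt^{-K}\mu^N)$.

Let $\ell_0$ be a large enough multiple of $m^{-2}$, depending on $d$ and $n$. After truncation, $V_j$ has a kernel $V_j(x,y;\omega)=V_j(0,y-x;\theta_x\omega)$ of size $O(\ell_0^C)$. This kernel vanishes for $|x-y|>\ell_0$ and depends only on the conductances within distance $\ell_0$ of $x$.

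\step3 Reduction to graph sums.

\noindent The terms with $l=0$ are constant in $z$ and so belong to $\cV_{N'}$. For $l\ge1$, we write out the kernels and fix the matrix indices and the displacement $y_j$ made by each $V_j$. Then \eqref{eq:words} is a sum of $O(\ell_0^C)$ expressions of the form
\[
\sum_{x_1,\dots,x_l}\Big\langle\prod_{j=0}^lf_j(\theta_{x_j}\omega)\Big\rangle\prod_{j=1}^l\bH_z^{a_ja_j'}(x_{j-1}+y_{j-1}-x_j),\qquad x_0=0 .
\]
Here $|y_j|\le\ell_0$ and $|f_j|\lesssim\ell_0^C$, and $f_j$ depends only on the conductances within distance $\ell_0$ of the origin.

Expand the expectation as a sum, over the partitions of $\{0,\dots,l\}$, of products of joint cumulants. The cumulant of a block $J$ is invariant under a common translation of $(x_j)_{j\in J}$. It vanishes when its variables split into two independent families, hence unless these points lie within distance $O(\ell_0)$ of each other.

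Fix the partition and the relative positions inside each block; there are $O(\ell_0^C)$ choices. The product of cumulants is then a constant of size $O(\ell_0^C)$. What remains is a sum over one position for each block that does not contain $0$. This is a graph sum: the vertices are the blocks, edge $j$ joins the block of $j-1$ to the block of $j$, and the shifts are $O(\ell_0)$.

We apply Lemma~\ref{lem:graph} at an order $N'\notin\cI$, with $\ell$ a multiple of $\mu^{-1/4}$. The total error is
\[
O\big(\vt^{-K}\ell^{C}(\ell^2\mu)^{N'}\big)=O\big(\vt^{-K}\mu^{N'/2-C/4}\big),
\]
where $C$ depends on $d$ and $n$ but not on $N'$. It suffices to take $N'\ge2N+C/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We first glue the dyadic expansions along each ray, and then compare different rays.

\step1 Expansion along a ray.

\noindent Fix $N$ and $\psi$. Let $f_n\in\cV_{N'}$ be given by Proposition~\ref{prop:dyadic} for $\mu=2^{-n}$, and set $D=\vt^{-K}$ with $K\ge1$. By \eqref{eq:rough} and the equivalence of norms on $\cV_{N'}$, the coefficients of $f_0$ are $O(D)$.

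On $[2^{-n-2},2^{-n-1}]$ we have $|f_{n+1}-f_n|\lesssim D2^{-nN}$. Rescale this interval to $[1/4,1/2]$, use the equivalence of norms there, and scale back. This shows that the coefficient of $t^\gamma\ln^jt$ in $f_{n+1}-f_n$ is
\[
O\big(D(1+n)^C2^{-n(N-\gamma)}\big).
\]
For $\gamma<N$, the corresponding coefficient of $f_n$ therefore converges to a limit of size $O(D)$, and its distance to the limit obeys the same bound. For $\gamma\ge N$, the coefficient of $f_n$ is $O(D(1+n)^{C+1}2^{n(\gamma-N)})$. Let $f\in\cV_N$ be formed with the limits. Then
\[
|\Phi(te^{2\ii\psi})-f(t)|\lesssim Dt^N\ln^C(2/t)\qquad(0<t\le1).
\]
For $N\notin\cI$, we apply this at order $N+1$ and discard the terms with $\gamma>N$. We obtain $f_{N,\psi}\in\cV_N$, with coefficients $O(\vt^{-K})$, such that
\begin{equation}\label{eq:ray}
|\Phi(te^{2\ii\psi})-f_{N,\psi}(t)|\lesssim\vt^{-K}t^N\qquad(0<t\le1).
\end{equation}
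Asymptotic expansions are unique, so the $f_{N,\psi}$ are the partial sums of a single formal series for each $\psi$.

\step2 Comparison of the rays.

\noindent The case $\psi=0$ defines the polynomials $P_\gamma$. They are real, and there is no constant term because of \eqref{eq:rough}. Let $\Phi_N(z)$ denote the sum in \eqref{eq:main}.

Fix $0<2\psi<\psi'<\pi$ and let $t\le1/2$. The function $w\mapsto(\Phi-\Phi_N)(tw)$ is holomorphic and bounded, uniformly in $t$, on $\{1/2<|w|<2,\ 0<\arg w<\psi'\}$. It is $O(t^N)$ on the boundary segment $[1/2,2]$. By the two-constants theorem,
\[
|(\Phi-\Phi_N)(te^{2\ii\psi})|\le C_{N,\psi}\,t^{cN},
\]
where $c>0$ is a harmonic measure and does not depend on $N$. Since $N$ is arbitrary, uniqueness of the expansion gives $f_{N,\psi}(t)=\Phi_N(te^{2\ii\psi})$. Negative $\psi$ follow by conjugation. Thus \eqref{eq:ray} is \eqref{eq:main}.\qed

\section{The edge of the spectrum}\label{sec:edge}

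\subsection{Expansion of the spectral measure}

Order the edges $(x,x+\ee_j)$ lexicographically in $(x,j)$. Let $\cF_b$ be the $\sigma$-field generated by $\omega_b$ and the conductances of all preceding edges. Write $E^\eta=\eta+\nabla\phi^\eta$, where $\phi^\eta$ is the corrector in direction $\eta\in\R^d$. With $b=(0,\ee_j)$, define $Z_j^\eta$ and the symmetric matrix $\cQ=\cQ(\xi)$ by
\[
Z_j^\eta:=\Big\langle(\omega_b-\omega_b')\,E^\eta(b;\omega)\,E^\xi(b;\omega^b)\ \Big|\ \cF_b\Big\rangle,\qquad \eta\cdot\cQ\eta:=\sum_{j=1}^d\expec{(Z_j^\eta)^2}.
\]
Formulas of this type describe the fluctuations of the effective conductance \cite{BSW}, of the corrector \cite{MO}, and of the homogenization commutator $BE^\xi$ \cite{DGO}. We set
\begin{equation}\label{eq:cstar}
c_*:=\frac{\tr\cQ}{2\,(4\pi)^{d/2}\,\Gamma(\frac d2+1)\,\bar a^{d/2+1}} .
\end{equation}

\begin{theo}\label{th:edge}
Let $d\ge2$ and $|\xi|=1$. The following statements hold.
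\begin{enumerate}
\item[(i)] There are real polynomials $Q_\gamma$ with $\deg Q_\gamma<n_\gamma^+$ (so $Q_\gamma=0$ if $n_\gamma^+=0$) such that, for all $N\in(0,\infty)\setminus\cI$, $\Psi\in C_c^\infty((1/4,4))$ and $\mu\le1$,
\[
\bigg|\int\Psi\Big(\frac\lambda\mu\Big)\Big(\dd\ed(\lambda)-\sum_{d/2\le\gamma<N}\lambda^\gamma Q_\gamma(\ln\lambda)\,\dd\lambda\Big)\bigg|\lesssim\mu^{N+1}\|\Psi\|_{C^K}.
\]
\item[(ii)] We have $Q_{d/2}\equiv c_*$, and there is $\delta=\delta(d)>0$ such that, for $\mu\le1$,
\[
\ed([0,\mu])=\frac{c_*}{d/2+1}\,\mu^{d/2+1}+O(\mu^{d/2+1+\delta}).
\]
\item[(iii)] We have $d^{-1}(\alpha/\beta)^4\,\var{\omega_b}\le\tr\cQ\lesssim\var{\omega_b}$.
\end{enumerate}
\end{theo}

\begin{proof}
We proceed in five steps.

\step1 Proof of (i).

\noindent We may assume $\mu\le1/9$. By Stieltjes inversion, $\ed$ is the limit of $\pi^{-1}\operatorname{Im}\Phi(-\lambda+\ii y)$ as $y\downarrow0$, in the sense of distributions on $(0,\infty)$. The corresponding limit for $\Phi_N$ is $\sum_{\gamma<N}\lambda^\gamma Q_\gamma(\ln\lambda)$, where
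\[
Q_\gamma(X):=\pi^{-1}\operatorname{Im}\big(e^{\ii\pi\gamma}P_\gamma(X+\ii\pi)\big).
\]
If $\gamma\notin\N$, then $n_\gamma^+=n_\gamma$. If $\gamma\in\N$, then $n^+_\gamma=n_\gamma-1$, and the leading coefficient of $P_\gamma$ drops out of the imaginary part. In both cases $\deg Q_\gamma<n_\gamma^+$.

By Theorem~\ref{th:main}, the holomorphic function $w\mapsto(\Phi-\Phi_N)(-\mu w)$ is $O(\mu^N|\operatorname{Im}w|^{-K})$ on the rectangle $\{1/8<\operatorname{Re}w<8,\ -1<\operatorname{Im}w<0\}$, where we take $K$ to be an integer. Its primitive of order $K+1$, based at $1-\ii/2$, is therefore $O(\mu^N)$ up to the real axis. Integrating by parts $K+1$ times against $\Psi$ gives (i).

\step2 Proof of (ii), with $c_0:=Q_{d/2}$ in place of $c_*$.

\noindent Since $d\ge2$, the only $\gamma<d/2+1$ with $n^+_\gamma>0$ is $\gamma=d/2$, and $n_{d/2}^+=1$. So $c_0$ is a constant. Bound the indicator of $(1/2,1]$ from above and below by smooth functions that differ from it on a set of length $O(\eps)$ and have $C^K$ norm $O(\eps^{-K})$. Then (i) with $N=d/2+3/4$ gives
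\[
\ed((\mu/2,\mu])=c_0\int_{\mu/2}^\mu\lambda^{d/2}\dd\lambda+O\big(\mu^{d/2+1}(\eps+\eps^{-K}\mu^{3/4})\big).
\]
Take $\eps=\mu^\delta/8$ with $\delta=3/(4K+4)$, and sum over dyadic intervals. There is no atom at $0$, by \eqref{eq:upper}.

\step3 Sensitivity of $\phi_\mu$ at low frequencies.

\noindent For $Y\in L^2(\Omega)$, let $\Pi_bY=\langle Y-Y^b\,|\,\cF_b\rangle$. These are the martingale increments associated with the ordering of the edges, and they are mutually orthogonal projections. They add up to $Y-\expec Y$ if $Y$ depends on finitely many edges, hence for all $Y$ by density. For a stationary field $Y$ with mean zero, set
\[
\widehat Y^{j}(\kappa)=\sum_xe^{\ii\kappa\cdot x}\,\Pi_{(0,\ee_j)}Y(x).
\]
The ordering is invariant under translations, so Parseval's identity gives
\begin{equation}\label{eq:Parseval}
\expec{Y^2}=\sum_j\int_{\T^d}\|\widehat Y^j(\kappa)\|_2^2\frac{\dd\kappa}{(2\pi)^d},\qquad
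\expec{|\nabla Y|^2}=\sum_j\int_{\T^d}|\zeta(\kappa)|^2\|\widehat Y^j(\kappa)\|_2^2\frac{\dd\kappa}{(2\pi)^d}.
\end{equation}
We claim that for fixed $s\ge1$, as $\mu\to0$,
\begin{equation}\label{eq:sens}
\sqrt\mu\ \widehat{\phi_{s\mu}}^{\,j}(\sqrt\mu\,v)\longrightarrow-\frac{\ii Z_j^v}{s+\bar a|v|^2}\qquad\text{in $L^2(\Omega)$, locally uniformly in $v\in\R^d$.}
\end{equation}
Let $m=s\mu$, $\kappa=\sqrt\mu\,v$, $b=(0,\ee_j)$ and $F(x)=\mu^{-1/2}e^{\ii\kappa\cdot x}\zeta(\kappa)$. By the formula for $\phi_m$ in \eqref{eq:PhiT} and by \eqref{eq:res1}, the left-hand side of \eqref{eq:sens} equals
\[
-\frac{\mu}{m+\sigma(\kappa)}\,\Big\langle(\omega_b-\omega_b')\,(M_mF)(b)\,(M_m^b\xi)(b)\ \Big|\ \cF_b\Big\rangle .
\]
The field $F$ is $\kappa$-stationary. For bounded $v$, it satisfies the assumption of Lemma~\ref{lem:small} with $p=\infty$, up to a constant factor, and $F(0)\to\ii v$ uniformly. Fix $q>2$ with $2\epsilon_q<1/16$. By Lemma~\ref{lem:small} and \eqref{eq:moments}, $(M_mF)(b)\to\ii E^v(b)$ in $L^q$. Also $(M_m^b\xi)(b)\to E^\xi(b;\omega^b)$ in every $L^r$ with $r<\infty$. H\"older's inequality gives \eqref{eq:sens}.

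\step4 Proof of $c_0=c_*$.

\noindent Decompose $G(y):=\prod_{i<d}(2^i+y)^{-1}=\sum_{i<d}g_i(2^i+y)^{-1}$, and let
\[
Y_\mu:=\sum_{i<d}g_i\phi_{2^i\mu}=\mu^{-1}G(\cL/\mu)\fd .
\]
Up to normalization, this is the function $\fd_{\mu,d}$ of \cite{GM}. Since $2d>d/2+2$, Step~2, \eqref{eq:upper} and the spectral theorem give
\[
\mu^{1-d/2}\expec{Y_\mu^2}\to c_0\int_0^\infty y^{d/2}G(y)^2\dd y,\qquad\expec{|\nabla Y_\mu|^2}\lesssim\mu^{d/2}.
\]
By the second identity in \eqref{eq:Parseval}, the frequencies $|\kappa|>R\sqrt\mu$ contribute $O(R^{-2})$ to $\mu^{1-d/2}\langle Y_\mu^2\rangle$. For the other frequencies we use \eqref{eq:sens}. Letting $\mu\to0$ and then $R\to\infty$, we obtain
\[
c_0\int_0^\infty y^{d/2}G(y)^2\dd y=\int_{\R^d}G(\bar a|v|^2)^2\,v\cdot\cQ v\,\frac{\dd v}{(2\pi)^d}
=c_*\int_0^\infty y^{d/2}G(y)^2\dd y ,
\]
where the last equality follows from polar coordinates and \eqref{eq:cstar}.

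\step5 Proof of (iii).

\noindent Let $b=(0,\ee_j)$. Exchanging $\omega_b$ and $\omega_b'$ shows that
\[
\big\langle(\omega_b-\expec{\omega_b})Z_j^\xi\big\rangle=\lim_{m\to0}\tfrac12\expec{(\omega_b-\omega_b')^2\,(M_m\xi)(b)\,(M_m^b\xi)(b)} .
\]
Let $E_\circ$ be the value of $(M_m\xi)(b)$ when $\omega_b$ is set to $\alpha$. It is independent of $(\omega_b,\omega_b')$. Since \eqref{eq:res2} holds for all values of $\omega_b$ and $\omega_b'$, both $(M_m\xi)(b)$ and $(M_m^b\xi)(b)$ equal $E_\circ$ times a factor in $[\alpha/\beta,1]$. In particular $\expec{E_\circ^2}\ge\expec{(M_m\xi)(b)}^2=\xi_j^2$. The limit above is thus at least $(\alpha/\beta)^2\xi_j^2\,\var{\omega_b}$.

By the Cauchy--Schwarz inequality, $\langle(Z_j^\xi)^2\rangle\ge(\alpha/\beta)^4\xi_j^4\,\var{\omega_b}$. The lower bound follows from $\tr\cQ\ge\xi\cdot\cQ\xi$ and $\sum_j\xi_j^4\ge1/d$. For the upper bound, apply Jensen's inequality to $Z_j^\eta$ and compare both corrector factors with their values at $\omega_b=\alpha$. Independence and \eqref{eq:moments} then give $\langle(Z_j^\eta)^2\rangle\lesssim|\eta|^2\var{\omega_b}$.
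\end{proof}

\begin{rem}
For the sharp cutoff $\ed([0,\mu])$ we obtain only the leading term, and the exponent $\delta$ is not optimized. A complete expansion would require control of $\ed$ on intervals of length $\mu^N$ near $\mu$, which our method does not provide. We also do not claim that all the higher terms allowed by Theorem~\ref{th:main} are nonzero.
\end{rem}

\subsection{Exact asymptotics of the systematic error of $A_{\mu,k}$}

\begin{theo}\label{th:Amuk}
Let $d\ge2$, $k\ge1$ and $|\xi|=1$. Then $\xi\cdot(A_{\mu,k}-\Ah)\xi$ has a complete asymptotic expansion in the functions $\mu^\gamma\ln^j\mu$, with $\gamma\in\cI$ and $j<n_\gamma$. As $\mu\to0$,
\[
\xi\cdot(A_{\mu,k}-\Ah)\xi=\left|\begin{array}{ll}
\mu^{2k}\Big(2^{k(k-1)}\int_{\R^+}\lambda^{-2k-1}\dd\ed(\lambda)+o(1)\Big)&\text{if }k<d/4,\\[5pt]
\mu^{d/2}\Big(2^{k(k-1)}c_*\ln\mu^{-1}+O(1)\Big)&\text{if }k=d/4,\\[5pt]
\mu^{d/2}\Big(c_*\int_0^\infty y^{d/2-1}\Theta_k(y)\,\dd y+o(1)\Big)&\text{if }k>d/4 .
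\end{array}\right.
\]
The leading constants are finite. They are positive unless the conductances are deterministic.
\end{theo}

\begin{proof}
By partial fractions, \eqref{eq:Amuk} is a fixed linear combination of $\Phi(2^j\mu)$ and $\mu\Phi'(2^j\mu)$ for $j<k$. Cauchy's formula allows us to differentiate \eqref{eq:main}, which gives the expansion.

If $k<d/4$, then $\mu^{-2k}\Theta_k(\lambda/\mu)$ increases to $2^{k(k-1)}\lambda^{-2k}$ as $\mu\downarrow0$. We conclude by monotone convergence, and the limit is finite by \eqref{eq:upper}.

If $k\ge d/4$, the range $\lambda>1$ contributes $O(\mu^{2k})$ to \eqref{eq:Amuk}. On $[0,1]$ we integrate by parts and insert Theorem~\ref{th:edge}(ii). This yields
\[
c_*\,\mu^{d/2}\int_0^{1/\mu}y^{d/2-1}\Theta_k(y)\,\dd y+O\Big(\mu^{2k}+\int_0^1\lambda^{d/2-1+\delta}\,\Theta_k(\lambda/\mu)\,\dd\lambda\Big).
\]
The error is $O(\mu^{d/2})$ for $k=d/4$ and $o(\mu^{d/2})$ for $k>d/4$. The two formulas follow, since $\Theta_k(y)=2^{k(k-1)}y^{-2k}(1+O(1/y))$ at infinity. Positivity follows from Theorem~\ref{th:edge}(ii) and (iii).
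\end{proof}

\subsection{Decay of the variance along the semi-group}

\begin{corollary}
There are polynomials $\tilde Q_\gamma$ with $\deg\tilde Q_\gamma<n_\gamma^+$ such that, for all $N\in(0,\infty)\setminus\cI$ and $t\ge2$,
\[
\expec{\fd\,S_t\fd}=\expec{(S_{t/2}\fd)^2}=\sum_{d/2\le\gamma<N}t^{-1-\gamma}\tilde Q_\gamma(\ln t)+O(t^{-1-N}).
\]
In particular,
\[
\expec{\fd\,S_t\fd}=\frac{2\pi\tr\cQ}{(4\pi\bar at)^{d/2+1}}+\left|\begin{array}{ll}O(t^{-3}\ln t)&\text{if }d=2,\\ O(t^{-d/2-2})&\text{if }d>2.\end{array}\right.
\]
\end{corollary}

\begin{proof}
Choose $\Psi\in C_c^\infty((1/4,4))$ with $\sum_{n\in\Z}\Psi(2^n\lambda)=1$ for $\lambda>0$, and insert this partition of unity in $\int e^{-t\lambda}\dd\ed(\lambda)$. The terms with $n<0$ are exponentially small in $t$, for $\ed$ as well as for each density $\lambda^\gamma Q_\gamma(\ln\lambda)$.

For $\mu=2^{-n}\le1$, we apply Theorem~\ref{th:edge}(i) to $y\mapsto\Psi(y)e^{-t\mu y}$, whose $C^K$ norm is $O(e^{-t\mu/8})$. The errors $\mu^{N+1}e^{-t\mu/8}$ add up to $O(t^{-N-1})$. Finally, $\int_0^\infty e^{-t\lambda}\lambda^\gamma Q_\gamma(\ln\lambda)\dd\lambda$ has the form $t^{-1-\gamma}\tilde Q_\gamma(\ln t)$, and $\tilde Q_{d/2}=c_*\Gamma(d/2+1)$. The next exponent is $\gamma=d/2+1$, for which $n_\gamma^+=2$ if $d=2$ and $n^+_\gamma=1$ otherwise.
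\end{proof}

\noindent Up to its sign, $\expec{\fd\,S_t\fd}$ is the velocity autocorrelation function of the random walk in direction $\xi$. The corollary thus establishes, for this model, the long-time tail predicted in \cite{EMDB}.

\appendix

\section{Proof of Lemma~\ref{lem:graph}}\label{app}

\noindent Let $z=te^{2\ii\psi}$. We proceed in four steps.

\step1 Fourier representation.

\noindent Let $\mathcal Z\subset(\T^d)^l$ be the compact group of flows on the graph, that is, of families $(\kappa_j)$ obeying Kirchhoff's law at every vertex. Set $\nu_j=\zeta_{a_j}\overline{\zeta_{a_j'}}$. By Poisson summation,
\[
I(z)=\int_{\mathcal Z}\prod_{j=1}^l\frac{\nu_j(\kappa_j)\,e^{\ii\kappa_j\cdot h_j}}{z+\sigma(\kappa_j)}\,\dd\kappa ,
\]
where $\dd\kappa$ is the Haar probability measure. The functions $\nu_j$ and $\sigma$ are smooth and periodic, and they vanish at $0$ together with their gradients.

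Call a set $J$ of edges \emph{free} if the graph stays connected when $J$ is removed. We use two elementary facts.
\begin{enumerate}
\item[(a)] A free set is contained in the complement of some spanning tree. The $\kappa_j$ on this complement are coordinates on $\mathcal Z$, in which $\dd\kappa$ is the normalized Lebesgue measure. Every other $\kappa_j$ is a combination of them with coefficients in $\{0,\pm1\}$.
\item[(b)] If $J$ is free and $J\cup\{j\}$ is not, then $\kappa_j$ is such a combination of $(\kappa_{j'})_{j'\in J}$ alone. This is Kirchhoff's law across the cut created by removing $J\cup\{j\}$.
\end{enumerate}
If some singleton $\{j\}$ is not free, then $\kappa_j\equiv0$ by (b), and $I=0$. We exclude this case from now on. For each edge we write
\[
\frac1{z+\sigma(\kappa_j)}=e^{-\ii\psi}\int_0^\infty\exp\Big(-\tau_j\big(e^{\ii\psi}t+e^{-\ii\psi}\sigma(\kappa_j)\big)\Big)\dd\tau_j .
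\]

\step2 Decomposition into sectors.

\noindent To almost every $\tau\in(0,\infty)^l$ we associate a sequence of edges $(j_1,\dots,j_r)$, $r\ge0$, as follows. Let $J_i=\{j_1,\dots,j_i\}$ and $J_0=\emptyset$. An edge $j$ is \emph{admissible at stage} $i$ if $j\notin J_{i-1}$ and $J_{i-1}\cup\{j\}$ is free. We let $j_i$ be the admissible edge with the largest $\tau_j$, provided this value exceeds $\ell^2$. If there is no such edge, we stop. This divides $(0,\infty)^l$ into a bounded number of sectors, one for each sequence, and we treat them separately.

Fix a sequence. Let the \emph{level} $[j]\in\{1,\dots,r+1\}$ of an edge $j$ be the last stage at which it is admissible; it is then admissible at all earlier stages. We have $[j_i]=i$. By (b), if $[j]=i\le r$, then $\kappa_j$ is a combination of $\kappa_{j_1},\dots,\kappa_{j_i}$. Up to a null set, the sector is parametrized by
\[
\tau_j=u_j\,\ell^2\eps_{[j]}^{-2},\qquad \eps_i:=s_is_{i+1}\cdots s_r\quad(i\le r),\qquad\eps_{r+1}:=1,
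\]
where $s\in(0,1)^r$, $u_j=1$ for $j\in J_r$, and $u_j\in(0,1)$ for $j\notin J_r$. In these variables,
\[
\dd\tau=2^r\prod_j\ell^2\eps_{[j]}^{-2}\ \dd u\ \prod_i\frac{\dd s_i}{s_i}.
\]

If $r=0$, the sector is $(0,\ell^2)^l$. Taylor's formula for $\exp(-e^{\ii\psi}t\sum_j\tau_j)$ then gives a polynomial in $t$ of degree less than $N$, with remainder $O(\ell^{2l}(\ell^2t)^N)$, as required.

Assume now $r\ge1$. Then $\sum_j\tau_j=\ell^2\rho/(s_1\cdots s_r)^2$, where
\[
\rho=\rho(s,u):=\sum_ju_j\,(s_1\cdots s_{[j]-1})^2\in[1,l].
\]
By (a), we complete $\kappa_{j_1},\dots,\kappa_{j_r}$ by variables $\kappa'$ into coordinates on $\mathcal Z$. Let $\chi\in C_c^\infty((-\frac{3\pi}2,\frac{3\pi}2)^d)$ be a function whose translates by $2\pi\Z^d$ add up to $1$. We use $\chi$ to lift the integrals over the $\kappa_{j_i}$ to $\R^d$, and substitute $\kappa_{j_i}=\eps_iv_i/\ell$. Note that $\prod_{i\le r}\eps_i^d=\prod_{i\le r}s_i^{id}$. Up to a bounded factor independent of $t$, the contribution of the sector is $\int\mathcal J_u(\ell^2t)\,\dd u$, where
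\[
\mathcal J_u(y)=\int_{(0,1)^r}\prod_{i=1}^rs_i^{id-1}\ g(s,u)\,\exp\Big(-\frac{e^{\ii\psi}y\,\rho(s,u)}{(s_1\cdots s_r)^2}\Big)\dd s
\]
and
\[
g=\ell^{-rd}\iint\prod_{i=1}^r\chi\Big(\frac{\eps_iv_i}\ell\Big)\prod_{j=1}^l\bigg[\frac{\ell^2\nu_j(\kappa_j)}{\eps_{[j]}^2}\exp\Big(\ii\kappa_j\cdot h_j-e^{-\ii\psi}u_j\frac{\ell^2\sigma(\kappa_j)}{\eps_{[j]}^2}\Big)\bigg]\dd v\,\dd\kappa' .
\]

\step3 Proof that $g(\cdot,u)$ extends to a smooth function on $[-1,1]^r$, even in each variable, and that for every $n$
\begin{equation}\label{eq:g}
\sup_u\|g(\cdot,u)\|_{C^n}\lesssim\vt^{-K}\ell^{2l}.
\end{equation}
All $s$-derivatives of each $\kappa_j$ are $O(|v|/\ell)$, and $|h_j|\le\ell$. The cutoffs and the factors $e^{\ii\kappa_j\cdot h_j}$ therefore have $s$-derivatives of size $O((1+|v|)^C)$.

Consider an edge of level $i\le r$. Then $\kappa_j=\eta w$ with $\eta=\eps_i/\ell$, where $w$ is a combination of the vectors $s_{i'}\cdots s_{i-1}v_{i'}$, $i'\le i$, with coefficients in $\{0,\pm1\}$. For $f=\nu_j$ or $f=\sigma$,
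\[
\eta^{-2}f(\eta w)=\int_0^1(1-y)\,D^2f(y\eta w)[w,w]\,\dd y .
\]
This is smooth in $s\in[-1,1]^r$, with derivatives $O((1+|v|)^C)$. The exponential has modulus at most $1$, because $\sigma\ge0$. If $j=j_i$, its modulus is at most $e^{-c\vt|v_i|^2}$ on the support of the cutoff, since $\sigma(\kappa)\ge c|\kappa|^2$ on the support of $\chi$.

Consider next an edge of level $r+1$. The factor $\ell^2\nu_j(\kappa_j)$ has $s$-derivatives $O(\ell^2(1+|v|)^C)$. Since $|D\sigma|\lesssim\sigma^{1/2}$, the derivatives of order $n$ in $\kappa$ of $\exp(-e^{-\ii\psi}u_j\ell^2\sigma(\kappa))$ are $O(\vt^{-n}\ell^n)$. The $s$-derivatives of this exponential are thus $O(\vt^{-C}(1+|v|)^C)$.

Altogether, the $s$-derivatives of order at most $n$ of the integrand are bounded by a multiple of $\vt^{-C}\ell^{2l}(1+|v|)^Ce^{-c\vt|v|^2}$, which proves \eqref{eq:g}. Finally, changing the signs of $s_i$ and of $v_1,\dots,v_i$ simultaneously leaves all the $\kappa_j$ and all the $\eps_{i'}^2$ unchanged. Hence $g$ is even in $s_i$.

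\step4 Mellin transform.

\noindent For $\operatorname{Re}X>0$ we have $e^{-X}=\frac1{2\pi\ii}\int_{\operatorname{Re}w=1}\Gamma(w)X^{-w}\dd w$. Therefore
\begin{gather}
\mathcal J_u(y)=\frac1{2\pi\ii}\int_{\operatorname{Re}w=1}\Gamma(w)\,e^{-\ii\psi w}\,y^{-w}\,\mathcal M(w)\,\dd w,\label{eq:Mellin}\\
\mathcal M(w):=\int_{(0,1)^r}\prod_{i=1}^rs_i^{id+2w-1}\ g\,\rho^{-w}\,\dd s .\nonumber
\end{gather}
The function $g\rho^{-w}$ is entire in $w$, and it is smooth and even in each $s_i$. If $f$ is smooth and even on $[-1,1]$, then so is $f'(s)/s$, and $\|f'/s\|_{C^n}\le\|f\|_{C^{n+2}}$. Moreover, for $\operatorname{Re}a>0$,
\[
\int_0^1s^{a-1}f(s)\,\dd s=\frac{f(1)}a-\frac1a\int_0^1s^{a+1}\,\frac{f'(s)}s\,\dd s .
\]
Fix an integer $n\ge N$ and apply this identity $n+1$ times in each variable. We find that
\[
\mathcal M(w)\prod_{i=1}^r\prod_{j=0}^n\Big(w+\frac{id}2+j\Big)
\]
extends holomorphically to $\operatorname{Re}w>-n-1$. By \eqref{eq:g}, it is $O(\vt^{-K}\ell^{2l}(1+|w|)^C)$ on the strip $-N\le\operatorname{Re}w\le1$.

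The simple poles of $\Gamma$ at $w=-j$ account for the pairs $(i,j)$ with $i=0$. In this strip, the integrand of \eqref{eq:Mellin} thus has poles only at the points $-\gamma$ with $\gamma\in\cI$, and their order is at most $n_\gamma$. The sum of the residues is an element of $\cV_N$ in the variable $y$.

By Stirling's formula and the inequality $\pi/2-|\psi|\ge\vt$, we have
\[
|\Gamma(w)e^{-\ii\psi w}|\lesssim(1+|w|)^Ce^{-\vt|\operatorname{Im}w|}
\]
in the strip, away from the poles. We may therefore move the contour to the line $\operatorname{Re}w=-N$, which contains no pole because $N\notin\cI$. The integral over this line is $O(\vt^{-K}\ell^{2l}y^N)$, uniformly in $u$. It remains to integrate over $u$, set $y=\ell^2t$, use the dilation invariance of $\cV_N$, and sum over the sectors.\qed

\end{document}
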